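\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrQ}{\mathscr{Q}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\antish}{\mbox{\scriptsize !`}}
\newcommand{\pg}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Koszulity of a dioperad by cutting polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

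\begin{document}

\begin{abstract}
We give an elementary proof of Takeda's theorem that the dioperad $\scrY^{(n)}$, generated by a product, a coproduct of degree $1-n$ and a cyclic tensor of rank three, is Koszul. The bar complex of its dual is spanned by directed dissections of polygons. We filter it by the number of diagonals ending at one corner, and then cut off the triangle at that corner. This reduces the vanishing of higher cohomology to the same statement for smaller polygons.

\medskip
\noindent\textit{Mathematics Subject Classification} (2020). 18M85, 18M70; 05E45.

\noindent\emph{Keywords.} Dioperads, polygon dissections, Koszul duality.
\end{abstract}

\maketitle

\section{Introduction}
\noindent A \emph{dioperad} describes operations with several inputs and several outputs, composed along directed trees \cite{Gan}. A quadratic dioperad is \emph{Koszul} when the cobar construction of its quadratic dual is a resolution of it. Its algebras up to homotopy then have a small and explicit description.

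The dioperad $\scrY^{(n)}$, for an integer $n$, was introduced by Emprin and Takeda \cite{ET} in their study of pre-Calabi--Yau algebras with vanishing copairing, such as chains on the based loop space of an oriented manifold. We write inputs as superscripts and outputs as subscripts. The generators are
\begin{itemize}
\item a product $\mu^{ab}_x$ of degree $0$,
\item a coproduct $\alpha^a_{xy}$ of homological degree $1-n$,
\item a tensor $\beta_{xyz}=\beta_{yzx}$ of homological degree $2-2n$.
\end{itemize}
Put $\eps=(-1)^n$, and let juxtaposition denote composition along the repeated label $e$. The relations are the following elements and their relabelings.
\begin{align}
&\mu^{ec}_x\mu^{ab}_e-\mu^{ae}_x\mu^{bc}_e, \tag{R1}\\
&\alpha^e_{xy}\mu^{ab}_e-\mu^{ae}_x\alpha^b_{ey}-\mu^{eb}_y\alpha^a_{xe}, \tag{R2}\\
&\mu^{be}_y\alpha^a_{xe}-\mu^{eb}_x\alpha^a_{ey}+\eps\,\mu^{ea}_y\alpha^b_{ex}-\eps\,\mu^{ae}_x\alpha^b_{ye}, \tag{R3}\\
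&\mu^{ea}_z\beta_{xye}-\mu^{ae}_x\beta_{eyz}+\alpha^e_{xy}\alpha^a_{ez}+\eps\,\alpha^e_{yz}\alpha^a_{xe}, \tag{R4}\\
&\alpha^e_{xy}\beta_{ezw}+\eps\,\alpha^e_{yz}\beta_{ewx}+\alpha^e_{zw}\beta_{exy}+\eps\,\alpha^e_{wx}\beta_{eyz}. \tag{R5}
\end{align}
These are the relations drawn in \cite{Tak}, with misprints in the last picture corrected; Remark~\ref{rem:signs} explains why the correction is forced. The purpose of this note is to give a short proof of the main result of that paper.

\begin{theorem}[Takeda]\label{thm:main}
For every integer $n$, the dioperad $\scrY^{(n)}$ is Koszul.
\end{theorem}

\noindent The proof rests on one observation. Take a polygon whose sides are inputs and outputs, with at least one output, and cut off the triangle at a corner. Then the cut can be directed so that both pieces have an output, and the direction to use depends only on the two sides at that corner. In Section~\ref{sec:koszul} this gives an induction on the number of sides, which is the whole homological argument and does not depend on any signs. Section~\ref{sec:polygonal} sets up the bar complexes, and Section~\ref{sec:Y} computes the Koszul dual of $\scrY^{(n)}$ from the relations above.

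\subsection{Relation to other results}
The first result of this kind concerns the dioperad $\scrV^{(n)}$ of associative algebras with a compatible copairing.

\begin{theorem*}[\cite{PT}]
The dioperad $\scrV^{(n)}$ is Koszul.
\end{theorem*}

\noindent Its proof uses the contractibility of cell complexes called assocoipahedra. Takeda \cite{Tak} interprets these complexes through Strebel differentials, and proves Theorem~\ref{thm:main} by computing the homology of certain subcomplexes. The description of the relevant bar complexes by directed planar trees comes from these two papers, and the identification of the dual of $\scrY^{(n)}$ is due to Emprin and Takeda \cite[Proposition~2.17]{ET}. We reprove what we need of both.

The closest algebraic approach is that of Khoroshkin, who turns a dioperad into a two-colored operad and applies Gr\"obner bases for colored shuffle operads.

\begin{theorem*}[\cite{Kho}]
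If a cyclic operad has a quadratic Gr\"obner basis with caterpillar normal forms, then the dioperad obtained from it by a coloring rule for inputs and outputs has a quadratic convergent rewriting system, and is therefore Koszul.
\end{theorem*}

\noindent Up to signs and degrees, the dual of $\scrY^{(n)}$ is obtained by coloring the legs of the cyclic associative operad, so this suggests a second route to Theorem~\ref{thm:main}. It passes through the theorem that a quadratic convergent rewriting system implies Koszulity. Our argument needs neither that theorem nor the geometry, as the table shows.

\begin{center}
\begin{tabular}{|c||l|}
\hline
Approach & Tools for the vanishing of higher cohomology\\
\hline
\cite{Tak} & Strebel differentials, assocoipahedra, nerve of a cover\\
\hline
\cite{Kho} & colored shuffle operads, rewriting criterion for Koszulity\\
\hline
This note & long exact sequence, K\"unneth formula\\
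\hline
\end{tabular}
\end{center}

\noindent For \emph{undirected} dissections, treating separately the diagonals at one corner is a classical device; see \cite{Lee} and the vertex decompositions in \cite{Tza}. What we add is that it survives the requirement that every piece have an output. We make no claim about the enveloping properad of $\scrY^{(n)}$; that of $\scrV^{(n)}$ is not Koszul \cite{Mer}.

\section*{Notation and conventions}
\noindent The ground field $\kk$ has characteristic zero, and the Koszul sign rule is in force. Operations have a nonempty finite set of outputs and a finite, possibly empty, set of inputs; together these are the \emph{legs}. In $v\circ_e u$, the output $e$ of $u$ is plugged into the input $e$ of $v$. We write $\calT$ for the free dioperad, $s$ for suspension, $\BB$ and $\Omega$ for the bar and cobar constructions, and $(-)^*$ for the aritywise linear dual.

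\section{Polygonal dioperads}\label{sec:polygonal}
\noindent By a \emph{polygon} we mean a convex polygon with at least three sides, whose sides carry distinct labels and are divided into inputs and outputs, \emph{with at least one output}. We only remember the counterclockwise cyclic order of the sides. Gluing an output side $e$ of $P'$ to an input side $e$ of $P''$ gives a polygon $P''\circ_e P'$. With this composition, the polygons and a unit span a dioperad $\scrA_0$. We allow ourselves to change its degrees and signs.

\begin{definition}
An augmented dioperad $\scrA$ is \emph{polygonal} if its augmentation ideal is a direct sum of graded lines $\scrA_P$, one for each polygon and compatibly with relabeling, and composition restricts to isomorphisms
\[ \scrA_{P''}\otimes\scrA_{P'}\xrightarrow{\ \cong\ }\scrA_{P''\circ_e P'}. \]
\end{definition}

\noindent A \emph{dissection} of $P$ is a set of distinct noncrossing diagonals, each with an arrow across it, such that every piece has an output. Here a diagonal is an output of the piece that its arrow leaves, and an input of the piece that its arrow enters. The empty set is a dissection, and erasing a diagonal from a dissection gives a dissection.

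A directed tree with a polygon at each vertex is the same thing as a dissected polygon. Hence, for polygonal $\scrA$, the bar construction in each nontrivial arity is a direct sum of finite-dimensional complexes
\[ B(P)=\bigoplus_{\text{dissections $D$ of $P$}}\ \ \bigotimes_{\text{pieces $Q$ of $D$}} s\scrA_Q . \]
There is one basis element for each dissection. The differential is the sum of all ways to erase one diagonal, each with a nonzero coefficient.

The \emph{syzygy degree} of a dissection $D$ of an $N$-gon is $N-3-|D|$. It is the sum, over the pieces, of the number of sides minus three. It vanishes exactly on triangulations, and the differential raises it by one. We call a complex \emph{pure} if its cohomology vanishes outside syzygy degree zero. Tensor products of pure complexes are pure by the K\"unneth formula, and extensions of pure complexes are pure by the long exact sequence.

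\subsection{Koszul duality}
Let $\scrQ=\calT(E)/(R)$ be a quadratic dioperad whose generators have three legs and span a finite-dimensional space. We normalize its dual as
\[ \scrQ^!=(\scrQ^{\antish})^*=\calT((sE)^*)/(R^\perp), \qquad\text{so that}\qquad \Omega\scrQ^{\antish}=(\BB\scrQ^!)^*. \]
By definition, $\scrQ$ is Koszul if the canonical map $\Omega\scrQ^{\antish}\to\scrQ$ is a quasi-isomorphism. This map always identifies $\scrQ$ with the homology in syzygy degree zero. So $\scrQ$ is Koszul exactly when $\BB\scrQ^!$ is pure.

For polygonal $\scrA$, the dg dioperad $(\BB\scrA)^*$ is free on the lines $(s\scrA_P)^*$. Let $E$ be the span of the generators indexed by triangles, let $R$ be the span of the differentials of the generators indexed by quadrilaterals, and put
\[ \scrQ_\scrA=\calT(E)/(R). \]
The next statement is the usual fact that purity forces a quadratic presentation.

\begin{proposition}\label{prop:criterion}
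Let $\scrA$ be polygonal. If $B(P)$ is pure for every $P$, then $\scrQ_\scrA^!\cong\scrA$ and $\scrQ_\scrA$ is Koszul.
\end{proposition}
\begin{proof}
By the definition of $R$, the dioperad $\scrQ_\scrA^!$ is generated by the lines $\scrA_P$ of triangles, subject to all the quadratic relations that hold in $\scrA$. So there is a morphism $\pi\colon\scrQ_\scrA^!\to\scrA$, bijective on operations with three legs and injective on those with four. It is also surjective on the latter, by purity for quadrilaterals.

Fix an arity with $N\ge5$ legs, and assume that $\pi$ is bijective for fewer legs. Let $B_r$ be the part of $\BB\scrA$ in this arity spanned by trees with $r$ vertices. By assumption, the map $d\colon B_3\to B_2$ is the same for $\scrQ_\scrA^!$ as for $\scrA$. The two bar differentials therefore give maps, in this arity,
\[ B_2/dB_3\longrightarrow s\scrQ_\scrA^!\xrightarrow{\ \pi\ } s\scrA=B_1 . \]
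The first is surjective, since every operation of $\scrQ_\scrA^!$ with $N$ legs is a sum of composites. The composite map is bijective by purity, since $B_2$ and $B_1$ have positive syzygy degrees $N-4$ and $N-3$. Hence $\pi$ is bijective in this arity, and by induction in all arities. Thus $\BB\scrQ_\scrA^!\cong\BB\scrA$ is pure.
\end{proof}

\section{Koszulity of polygonal dioperads}\label{sec:koszul}
\noindent Fix a polygonal dioperad $\scrA$. For a corner $p$ of a polygon $P$, let
\[ B(P,p)\subset B(P) \]
be the subcomplex spanned by the dissections with no diagonal ending at $p$. We first reduce this subcomplex to a smaller polygon, and then build $B(P)$ out of such subcomplexes. Figure~\ref{fig:cuts} shows the two steps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45]
\begin{scope}
\foreach \i in {0,...,6} {\coordinate (v\i) at ({90+\i*360/7}:1);}
\draw[thick] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--cycle;
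\draw[dashed] (v1)--(v6);
\node[above] at (v0) {$p$};
\node at (0,0.78) {\small $T$};
\node at (0.35,0.47) {\small $\delta$};
\node at (0,-0.2) {$P'$};
\end{scope}
\begin{scope}[xshift=3.2cm]
\foreach \i in {0,...,6} {\coordinate (w\i) at ({90+\i*360/7}:1);}
\draw[thick] (w0)--(w1)--(w2)--(w3)--(w4)--(w5)--(w6)--cycle;
\draw[dashed] (w0)--(w3);
\draw[dashed] (w0)--(w4);
\node[above] at (w0) {$p$};
\node at (-0.55,0.05) {\small $Q_1$};
\node at (0,-0.5) {\small $Q_2$};
\node at (0.55,0.05) {\small $Q_3$};
\end{scope}
\end{tikzpicture}
\caption{The ear at $p$, and a fan at $p$. Arrows are omitted.}
\label{fig:cuts}
\end{figure}

\subsection{Cutting off an ear}

\begin{lemma}\label{lem:ear}
Let $P$ have $N\ge4$ sides. Then $B(P,p)$ is either acyclic or quasi-isomorphic, preserving syzygy degree, to $B(P')$ for a polygon $P'$ with $N-1$ sides.
\end{lemma}
\begin{proof}
Let $T$ be the triangle spanned by the two sides at $p$, and let $\delta$ be its third side. Define the \emph{safe} direction of $\delta$ to be
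\[
\begin{cases}
\text{into } T, & \text{if one of the two sides at $p$ is an output},\\
\text{out of } T, & \text{if both are inputs}.
\end{cases}
\]
We claim that $\delta$, with its safe direction, can be added to any dissection in $B(P,p)$ that does not already use $\delta$. No crossing arises, because every diagonal crossing $\delta$ ends at $p$. The piece containing $p$ is cut into $T$ and a remainder. In the first case, $T$ has an output at $p$ and the remainder has the output $\delta$. In the second case, $T$ has the output $\delta$ and the remainder keeps all outputs of the old piece. This proves the claim.

Let $K\subset B(P,p)$ be the subcomplex spanned by the dissections in which $\delta$ is absent or has the safe direction. By the claim, erasing $\delta$ is a bijection from the dissections of the second kind to those of the first. So $K$ is the cone of an isomorphism, and is acyclic.

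The quotient $B(P,p)/K$ is spanned by the dissections containing $\delta$ with the other direction, and its differential never erases $\delta$. If there are no such dissections, it is zero. Otherwise $\delta$ cuts $P$ into $T$ and a polygon $P'$ with $N-1$ sides, and the quotient is $B(P')\otimes s\scrA_T$. The second factor is a line in syzygy degree zero.
\end{proof}

\subsection{Cutting along a fan}

\begin{proposition}\label{prop:pure}
The complex $B(P)$ is pure for every polygon $P$.
\end{proposition}
\begin{proof}
Let $P$ have $N$ sides, and assume the statement for polygons with fewer sides. Then $B(Q,q)$ is pure for every polygon $Q$ with at most $N$ sides and every corner $q$. Indeed, for a triangle it is a line in syzygy degree zero, and otherwise Lemma~\ref{lem:ear} applies.

Choose a corner $p$ of $P$, and filter $B(P)$ by the number of diagonals ending at $p$. This is a finite filtration by subcomplexes, since the differential only erases diagonals. Call a dissection a \emph{fan} if all its diagonals end at $p$; the empty dissection is a fan. Every piece of a fan has $p$ as a corner. A dissection of $P$ amounts to a fan $F$ together with, in each piece of $F$, a dissection with no diagonal ending at $p$. The differential of the associated graded complex erases only the diagonals outside $F$, so
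\[ \operatorname{gr}B(P)=\bigoplus_{\text{fans } F}\ \ \bigotimes_{\text{pieces $Q$ of $F$}}B(Q,p). \]
This identification respects syzygy degree, which is additive over pieces. Every factor on the right is pure. Hence so is $\operatorname{gr}B(P)$, and therefore so is $B(P)$.
\end{proof}

\noindent Propositions~\ref{prop:criterion} and~\ref{prop:pure} together give the following.

\begin{theorem}\label{thm:polygonal}
For every polygonal dioperad $\scrA$, the quadratic dioperad $\scrQ_\scrA$ is Koszul, with Koszul dual $\scrA$.
\end{theorem}

\section{Koszulity of the dioperad $\scrY^{(n)}$}\label{sec:Y}
\noindent It remains to write $\scrY^{(n)}$ as $\scrQ_\scrA$. Its three generators correspond to the three kinds of triangle, and its five relations to the five kinds of quadrilateral. The only thing to arrange is degrees and signs, which we do by a version of operadic suspension.

\subsection{Degrees and signs}
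For an ordering $X$ of the inputs, let $[X]$ be a symbol of degree $|X|-1$ that is multiplied by $-1$ when two letters are exchanged. For an ordering $Y$ of the outputs, let $\{Y\}$ be a symbol of degree $(2-n)(|Y|-1)$ that is multiplied by $\eps$ when two letters are exchanged. Compose them by
\[ [Xe]\circ_e[X']=[XX'],\qquad \{Y\}\circ_e\{eY'\}=\{YY'\}. \]
Each rule defines a dioperad with a line in every arity. For the first rule, we check associativity on the three shapes of directed tree with three vertices.
\begin{itemize}
\item For a directed path, both bracketings give the same concatenation.
\item If $[X]$ feeds $[X_1e_1]$ and $[X_2e_2]$, the two orders give $[X_1X_2X]$ and $[X_2X_1X]$. These differ by the Koszul sign $(-1)^{|X_1||X_2|}$.
\item If $[X_1]$ and $[X_2]$ feed $[Xe_2e_1]$, the two orders give $(-1)^{|X_1|}[XX_1X_2]$ and $-(-1)^{|X_2|}[XX_2X_1]$. These differ by the Koszul sign $(-1)^{(|X_1|-1)(|X_2|-1)}$.
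\end{itemize}
For odd $n$ the second rule is the mirror image of the first, and for even $n$ it involves no signs. Let $\scrS$ be the aritywise tensor product of these two dioperads, spanned by the symbols $(X|Y)=[X]\otimes\{Y\}$. Its composition is
\[ (Xe|Y)\circ_e(X'|eY')=\eps^{(|Y|-1)(|X'|-1)}\,(XX'|YY'). \]

The dg dioperad $(\BB\scrA_0)^*$ is free on generators $\pg P$ of degree $-1$, one for each polygon, with
\[ d\pg P=\sum_{P=P''\circ_eP'}\pg{P''}\circ_e\pg{P'}. \]
Form the aritywise tensor product $\scrD=(\BB\scrA_0)^*\otimes\scrS$. All compositions in $\scrS$ are isomorphisms between lines, so $\scrD$ is free on the lines spanned by the elements $\pg P\otimes(X|Y)$. For a symbol $\sigma$ of the same arity as $P$ we have
\begin{equation}\label{eq:d}
d\bigl(\pg P\otimes\sigma\bigr)=\sum_{P=P''\circ_eP'}\bigl(\pg{P''}\circ_e\pg{P'}\bigr)\otimes\sigma,
\end{equation}
and the Koszul sign rule gives
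\begin{multline}\label{eq:comp}
\bigl(\pg{P''}\otimes(Xe|Y)\bigr)\circ_e\bigl(\pg{P'}\otimes(X'|eY')\bigr)\\
=(-1)^{|X|}\,\eps^{|X'|(|Y|-1)}\,\bigl(\pg{P''}\circ_e\pg{P'}\bigr)\otimes(XX'|YY').
\end{multline}
A quadratic differential on a free dioperad is the transpose of a dioperad structure on the shifted duals of the generators. Hence $\scrD=(\BB\scrA)^*$ for a dioperad $\scrA$. This $\scrA$ is polygonal, because by \eqref{eq:d} and \eqref{eq:comp} every splitting of $P$ occurs in the differential with coefficient $\pm1$.

\subsection{Identification of the relations}

\begin{proposition}\label{prop:identify}
For this polygonal dioperad $\scrA$, we have $\scrQ_\scrA\cong\scrY^{(n)}$.
\end{proposition}
\begin{proof}
We denote a polygon by the counterclockwise list of its sides. The generators of $\scrD$ indexed by triangles are
\[
\mu^{ab}_x=\pg{bax}\otimes(ab|x),\qquad
\alpha^a_{xy}=\pg{axy}\otimes(a|xy),\qquad
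\beta_{xyz}=\eps\,\pg{xyz}\otimes(\,|xyz).
\]
They have degrees $0$, $1-n$ and $2-2n$, and their only symmetry is $\beta_{xyz}=\beta_{yzx}$. So they are the generators of $\scrY^{(n)}$.

Up to relabeling there are five quadrilaterals, listed in the table below. The terms of each relation run exactly once through the splittings of the corresponding quadrilateral. Indeed, each of the two diagonals can be directed both ways, unless it cuts off two inputs, in which case only one direction is allowed.

Each term has the form $(\pg{P''}\circ_e\pg{P'})\otimes\sigma$; call $\sigma$ its symbol. By \eqref{eq:comp}, if $u=\pg{P'}\otimes(X'|eY')$, then
\[
\mu^{ae}_xu,\qquad \mu^{ea}_xu,\qquad \alpha^e_{xy}u
\]
have the symbols
\[
-(aX'|xY'),\qquad (aX'|xY'),\qquad \eps^{|X'|}(X'|xyY'),
\]
respectively. Also $\alpha^a_{ye}=\eps\,\pg{aye}\otimes(a|ey)$. These rules give the following symbols for the successive terms of the relations, coefficients included.
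\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c||c|c|c|c|}
\hline
\text{(R1)} & cbax & (cab|x) & (abc|x) & & \\
\hline
\text{(R2)} & baxy & (ab|xy) & (ab|xy) & -\eps(ba|yx) & \\
\hline
\text{(R3)} & axby & -\eps(ba|yx) & -(ba|xy) & \eps(ab|yx) & (ab|xy)\\
\hline
\text{(R4)} & axyz & \eps(a|zxy) & \eps(a|xyz) & \eps(a|xyz) & \eps(a|yzx)\\
\hline
\text{(R5)} & xyzw & \eps(\,|xyzw) & (\,|yzwx) & \eps(\,|zwxy) & (\,|wxyz)\\
\hline
\end{array}
\]
In each row all the symbols are equal, say to $\sigma$. By \eqref{eq:d}, the relation in that row is $d(\pg P\otimes\sigma)$, where $P$ is its quadrilateral. So (R1)--(R5) and their relabelings span the space $R$ that defines $\scrQ_\scrA$.
\end{proof}

\noindent Theorem~\ref{thm:polygonal} and Proposition~\ref{prop:identify} prove Theorem~\ref{thm:main}. They also show that $(\scrY^{(n)})^!\cong\scrA$, and that $\scrD$ is the Koszul resolution of $\scrY^{(n)}$.

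\begin{remark}\label{rem:signs}
We compare our formulas with the pictures in \cite{Tak}. Read the inputs of $\mu$ clockwise from its output and the outputs of $\alpha$ counterclockwise from its input. When two copies of $\alpha$ occur, let the lower vertex come first for the Koszul sign rule. The first four pictures then give (R1)--(R4) exactly. The last picture has one arrow entering $\beta$, which must be reversed, and its printed coefficients are $1,-1,\eps,-\eps$ instead of $1,\eps,1,\eps$.

The coefficients in (R5) are forced by the description of the dual in \cite{ET,Tak}, according to which it has one basis element for each polygon. To see this, consider the pentagon $axyzw$ whose only input is $a$. The relations dual to (R1)--(R4) allow us to retriangulate any quadrilateral that has an input, and these moves connect all directed triangulations of the pentagon. Indeed, one of the two ears does not contain $a$. By a move in its complement, we make the other ear $ax$ or $wa$, with its diagonal directed outwards. By a move in the complement of that ear, we create the ear $yz$, directed outwards. Any two triangulations with this directed ear differ by one more move.

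So these relations already cut the span of the triangulations down to the line $\scrA_{axyzw}$. The remaining dual relations kill this line unless they hold in $\scrA$, that is, unless (R5) lies in the span of the relations imposed on four outputs. It does not lie in the span of the rotations of the printed expression. Thus the printed coefficients are a misprint, and (R1)--(R5) present the dioperad treated in \cite{Tak}. In any case, Theorem~\ref{thm:polygonal} applies to every choice of signs for which the dual has the stated description.
\end{remark}

\end{document}
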